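\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\liea}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}

\begin{document}

\title[A short construction of slices]{A short construction of slices for maximal parabolic subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p$ be a truncated maximal parabolic subalgebra of a simple Lie algebra whose Poisson centre is polynomial by the criterion of Fauquant-Millet and Joseph. Fauquant-Millet and Lamprou showed that, with one exception in type $F_4$, $\p$ has an adapted pair and therefore a slice for its coadjoint action. We give a short proof of this theorem. A single construction serves for all types, including type $A$. The exception, previously established by computer, follows from a trace identity.
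\end{abstract}

\maketitle

\noindent Key words: Adapted pairs, Weierstrass sections, Kostant cascade.\\
AMS Classification: 17B35, 17B22, 16W22.

\section{Introduction}

The ground field $k$ is algebraically closed and has characteristic zero.

\subsection{}
Let $\liea$ be an algebraic Lie algebra. We write $\ad$ for both its adjoint and its coadjoint action, and $Y(\liea)=S(\liea)^{\liea}$ for its Poisson centre. The stabilizer $\liea^y$ of $y\in\liea^*$ is the kernel of the alternating form
\[
\Phi_y(x,x')=y([x,x']).
\]
The least value of $\dim\liea^y$ is the index $\ind\liea$, and the elements $y$ attaining it are called regular. An \emph{adapted pair} \cite{JL,JS} consists of an $\ad$-semisimple $h\in\liea$ and a regular $y\in\liea^*$ with $(\ad h)\,y=-y$.

\subsection{}\label{slice}
Adapted pairs are of interest because of the following extension of Kostant's slice theorem \cite{K}, due to Joseph and Shafrir.

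\begin{theorem}[{\cite[Cor.~2.3]{JS}}]
Suppose that every semi-invariant in $S(\liea)$ is invariant, and that $Y(\liea)$ is freely generated by homogeneous elements of degrees $d_1,\dots,d_\ell$, where $\ell=\ind\liea$. Let $(h,y)$ be an adapted pair and $V$ an $h$-stable complement of $(\ad\liea)\,y$ in $\liea^*$. Then restriction $Y(\liea)\to k[y+V]$ is an isomorphism, and $h$ has eigenvalues $d_1-1,\dots,d_\ell-1$ on $V$.
\end{theorem}

One calls $y+V$ a \emph{Weierstrass section}. It is also a \emph{slice} in the geometric sense. Indeed, the invariants separate its points and its tangent vectors, so an orbit meets it at most once, and transversally. The orbits meeting it have dense union because $(\ad\liea)\,y+V=\liea^*$.

\subsection{}\label{main}
Let $\g$ be simple, and let $\p$ be the truncated maximal parabolic subalgebra obtained by omitting the simple root $\alpha_s$, numbered as in \cite{B}. Fauquant-Millet and Joseph \cite{FJ1} proved that $Y(\p)$ is polynomial when certain numbers $\varepsilon_\Gamma$, recalled in \ref{criterion}, all equal $1$. Our purpose is to reprove the following result of Fauquant-Millet and Lamprou \cite{FL1}, which in type $A$ is due to Joseph \cite{J3}.

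\begin{theorem}
Suppose that $\varepsilon_\Gamma=1$ for all $\Gamma$.
\begin{enumerate}
\item If $(\g,s)\ne(F_4,3)$, then $\p$ has an adapted pair $(h,y)$. For any $h$-stable complement $V$ of $(\ad\p)\,y$, the space $y+V$ is a Weierstrass section and a slice for the coadjoint action.
\item If $(\g,s)=(F_4,3)$, then $\p$ has no adapted pair.
\end{enumerate}
\end{theorem}

The proof produces $y$ and one such $V$ from explicit sets of roots.

\subsection{}
In \cite{FL1} the support of $y$ is listed separately for each type. One then verifies a decomposition of the roots into Heisenberg sets, the non-vanishing of a determinant, and a count against the index. Type $A$ is quoted from \cite{J3}, and part (2) rests on a computer search. Further parabolic subalgebras are treated case by case in \cite{FL2,F}; the first of these covers $s=n$ in types $B_2$, $B_4$ and $D_4$, which also fall under Theorem \ref{main}. Joseph's pairs for centralizers of highest root vectors \cite{J4}, which are reproduced in \cite{FL1}, are a separate result and are not discussed here.

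\subsection{}
We replace these verifications by one argument on a graph with vertex set the simple roots. Its components are chains and cycles. The hypothesis provides, at an end of each chain, a place where one root can be dropped from the Kostant cascade, possibly after a small change to the cascade. Each cycle is dealt with by one simple reflection. Both the linear independence of the resulting roots and the count are then read off the graph. The only thing left to check by type is that the chosen ends can be taken non-adjacent, and this is automatic outside types $B$, $C$ and $F_4$.

Several ingredients are borrowed. Lemma \ref{regular} is a variant of \cite[8.5, 8.6]{J3} and \cite[Section 3]{FL1}, and the deformation by heights used to prove it comes from \cite{J3}; see also \cite{TY}. Dropping simple roots from the cascade, and using short roots in type $C$, are devices of \cite{FL1}. The graph is the orbit meander of \cite{CCHM} with loops added, and meanders already guide the construction in \cite{J3}. The symmetry of eigenvalues used in \ref{none} is classical for Frobenius Lie algebras \cite{O}.

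As in \cite{FL1}, we quote Theorem \ref{slice} and the results on $\ind\p$ and $Y(\p)$ stated in \ref{criterion}. We assume no result on the existence of adapted pairs.

\section{The truncated parabolic subalgebra and its graph}

\subsection{Notation}
Fix a Cartan subalgebra $\h$ of $\g$, with root system $\Delta=\Delta^+\sqcup\Delta^-$, simple roots $\pi=\{\alpha_1,\dots,\alpha_n\}$ and fundamental weights $\varpi_\alpha$. For $\beta\in\Delta$, let $x_\beta$ be a root vector, $\beta^\vee$ the coroot and $r_\beta$ the reflection. For $A\subset\Delta$, let $\g_A$ be the span of the $x_\beta$ with $\beta\in A$. The coordinate vectors of \cite[Planches]{B} are written $e_t$.

Set $\pi'=\pi\setminus\{\alpha_s\}$. Let $\Delta^\pm_{\pi'}$ be its positive and negative roots, $\varpi'_\alpha$ its fundamental weights, and $\h'$ the span of its coroots. In the maximal case the truncation is the derived algebra of the parabolic subalgebra \cite[Section 5]{FJ2}, so
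\[
\p=\g_{\Delta^+}\oplus\h'\oplus\g_{\Delta^-_{\pi'}}.
\]
Let $\xi_\beta\in\p^*$ take the value $1$ on $x_\beta$ and vanish on $\h'$ and on the other root vectors. It has weight $-\beta$.

\subsection{Orbits}\label{graph}
Let $w_0$ and $w_0'$ be the longest elements of the Weyl groups of $\pi$ and $\pi'$. Define involutions of $\pi$ by $j=-w_0$, by $i=-w_0'$ on $\pi'$, and by $i\alpha_s=\alpha_s$. Let $E$ be the set of $\langle ij\rangle$-orbits in $\pi$.

Form a graph on $\pi$ with one \emph{$i$-edge} for each orbit of $i$ and one \emph{$j$-edge} for each orbit of $j$, a fixed point giving a loop. Every vertex lies on exactly one edge of each kind. So a component is one of the following.
\begin{itemize}
\item A \emph{chain}, that is, a path with a loop at each end (possibly one vertex with two loops). It is a single $\langle ij\rangle$-orbit, stable under $j$.
\item A \emph{cycle} of even length. It consists of two $\langle ij\rangle$-orbits.
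\end{itemize}
If there are $p$ chains and $q$ cycles, then
\begin{equation}\label{count}
|E|=p+2q,\qquad\text{and the graph has $n+p$ edges.}
\end{equation}

\subsection{The Kostant cascade}\label{cascade}
In this subsection and the next, $\pi$ may be the base of any reduced root system.

Suppose that $\pi$ is irreducible. Let $\gamma$ be a dominant root and set $\pi_\gamma=\pi\cap\gamma^\perp$. There is only one dominant root of each length, so $w_0\gamma=-\gamma$. Hence $r_\gamma w_0$ fixes $\gamma$ and lies in the Weyl group of $\pi_\gamma$. It agrees with $w_0$ on $\gamma^\perp$, and therefore
\begin{equation}\label{longest}
r_\gamma w_0\ \text{ is the longest element of the Weyl group of }\pi_\gamma.
\end{equation}
In particular $j$ restricts to the corresponding involution of $\pi_\gamma$.

The cascade $\beta_\pi$ (see \cite{J1}) is defined recursively. For irreducible $\pi$ with highest root $\theta$ it is $\{\theta\}\cup\beta_{\pi_\theta}$, and in general it is the union of the cascades of the components. Its elements are pairwise orthogonal, and by \eqref{longest} their reflections have product $w_0$. Thus
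\begin{equation}\label{weights}
\varpi_\alpha+\varpi_{j\alpha}=\varpi_\alpha-w_0\varpi_\alpha=\sum_{\beta\in\beta_\pi}\varpi_\alpha(\beta^\vee)\,\beta .
\end{equation}
Let $\mathcal B_\pi$ be the semigroup of dominant weights lying in $\mathbb N\beta_\pi$. It contains the weights \eqref{weights}.

\subsection{Free roots}\label{free}
Call $\alpha\in\pi$ \emph{free in $\pi$} if $j\alpha=\alpha$ and $\varpi_\alpha\notin\mathcal B_\pi$. By \eqref{weights}, a $j$-fixed simple root $\alpha$ is free exactly when $\alpha^\vee$ has an odd coefficient in $\beta^\vee$ for some $\beta\in\beta_\pi$. We regard $A_1$ as $C_1$ and $B_2$ as $C_2$.

\begin{lemma}
Let $\pi$ be irreducible, with highest root $\theta$.
\begin{enumerate}
\item In types $A$ and $C$, every $j$-fixed simple root is free.
\item Outside type $C$, every free root of $\pi$ lies in $\pi_\theta$ and is free in $\pi_\theta$.
\end{enumerate}
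\end{lemma}

\begin{proof}
In types $A$ and $C$, $\theta^\vee$ is the sum of the simple coroots, which gives (1).

Outside type $C$, either $\theta$ is a fundamental weight, or $\theta=\varpi_\delta+\varpi_{j\delta}$ with $\delta\neq j\delta$. In both cases the simple roots not orthogonal to $\theta$ are not free. Suppose that $\alpha=j\alpha$ lies in $\pi_\theta$ and is not free there. Then $\varpi_\alpha(\beta^\vee)$ is even for all $\beta\in\beta_\pi\setminus\{\theta\}$, so $\frac12\varpi_\alpha(\theta^\vee)\,\theta$ lies in the weight lattice by \eqref{weights}. As $\theta$ is indivisible in that lattice, $\varpi_\alpha(\theta^\vee)$ is even too. Hence $\alpha$ is not free in $\pi$.
\end{proof}

\subsection{The Poisson centre of $\p$}\label{criterion}
For $\Gamma\in E$, put $\varepsilon_\Gamma=1/2$ if
\[
\Gamma=j\Gamma,\qquad \sum_{\alpha\in\Gamma}\varpi_\alpha\in\mathcal B_\pi\qquad\text{and}\qquad\sum_{\alpha\in\Gamma\cap\pi'}\varpi'_\alpha\in\mathcal B_{\pi'},
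\]
and put $\varepsilon_\Gamma=1$ otherwise. We use the following known facts.
\begin{enumerate}
\item[(a)] Every semi-invariant in $S(\p)$ is invariant, and $\ind\p=|E|$; see \cite[2.5]{FJ2} and \cite[7.14]{J2}.
\item[(b)] If all $\varepsilon_\Gamma$ equal $1$, then $Y(\p)$ is freely generated by homogeneous elements $f_\Gamma$, $\Gamma\in E$ \cite[Thm.~7.3]{FJ1}.
\item[(c)] In that case, for $\Gamma=j\Gamma$, the degree of $f_\Gamma$ is the sum over $\alpha\in\Gamma$ of the coefficients of $\alpha^\vee$ in $\sum_{\beta\in\beta_\pi}\beta^\vee+\sum_{\beta\in\beta_{\pi'}}\beta^\vee$; see \cite[5.4.2]{FJ1} or \cite[Section 4]{F}. This is needed only in \ref{none}.
\end{enumerate}

\subsection{}\label{loops}
Say that a $j$-loop is \emph{free} if its vertex is free in $\pi$. Say that an $i$-loop is \emph{free} if its vertex lies in $\pi'$ and is free in $\pi'$.

\begin{lemma}
If $\Gamma$ is a chain with $\varepsilon_\Gamma=1$, then $\Gamma$ has a free loop.
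\end{lemma}

\begin{proof}
Suppose not. Split $\sum_{\alpha\in\Gamma}\varpi_\alpha$ according to the orbits of $j$. An orbit with two elements contributes an element of $\mathcal B_\pi$ by \eqref{weights}, and so does a fixed point, since it is not free. The same applies to $\Gamma\cap\pi'$, $i$ and $\mathcal B_{\pi'}$. Hence $\varepsilon_\Gamma=1/2$.
\end{proof}

\section{Construction of an adapted pair}

\subsection{Splittings}\label{regular}

\begin{definition}
A \emph{splitting} of a set of roots is a partition $S\sqcup O\sqcup T$ of it such that
\begin{enumerate}
\item[(i)] no two elements of $S$ differ by a root;
\item[(ii)] for each $\beta\in O$ there is exactly one $\beta'\in O$ with $\beta+\beta'\in S$.
\end{enumerate}
Thus $O$ is a disjoint union of pairs $\{\beta,\beta'\}$.
\end{definition}

\begin{lemma}
Let $S^+\sqcup O^+\sqcup T^+$ and $S^-\sqcup O^-\sqcup T^-$ be splittings of $\Delta^+$ and $\Delta^-_{\pi'}$. Suppose that $S=S^+\sqcup S^-$ restricts to a basis of $(\h')^*$, and that $T=T^+\sqcup T^-$ has at most $\ind\p$ elements. Define $h\in\h'$ by $\gamma(h)=1$ for all $\gamma\in S$, and put
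\[
y=\sum_{\gamma\in S}\xi_\gamma,\qquad V=\bigoplus_{\beta\in T}k\,\xi_\beta .
\]
Then $(h,y)$ is an adapted pair and $\p^*=(\ad\p)\,y\oplus V$.
\end{lemma}

\begin{proof}
We show that $\Phi_y$ is non-degenerate on
\[
M=(\h'\oplus\g_S)\oplus\g_{O^+}\oplus\g_{O^-}.
\]
For $t\in k^*$, let $\sigma_t$ fix $\h'$ pointwise and multiply $x_\beta$ by $t^{|\hgt\beta|}$, where $\hgt$ is the height. Put
\[
\Psi_t(x,x')=y\bigl(\sigma_t^{-1}[\sigma_tx,\sigma_tx']\bigr).
\]
As $S$ is linearly independent, $y\circ\sigma_t^{-1}$ is conjugate to $y$ under the maximal torus. So $\Psi_t$ and $\Phi_y$ have the same rank on $M$.

Now $\Psi_t$ differs from $\Phi_y$ only in the entries pairing a positive root with a negative one, and these are multiplied by positive powers of $t$. Let $\Psi_0$ be the value at $t=0$. By (i), the three displayed summands of $M$ are orthogonal for $\Psi_0$, and $\g_S$ is isotropic. The first summand is non-degenerate because $S$ gives a basis of $(\h')^*$, and the other two are non-degenerate by (ii). Hence $\Psi_t$ is non-degenerate on $M$ for general $t$, and so is $\Phi_y$.

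Since $V$ is the annihilator of $M$, it follows that $\p^*=(\ad\p)\,y+V$. As $\dim V\le\ind\p$, the sum is direct and $y$ is regular. Finally $(\ad h)\,y=-y$ by the choice of $h$.
\end{proof}

\subsection{Dropping free roots}\label{drop}
The next lemma holds for the base $\pi$ of any reduced root system. For $D=\emptyset$ its proof produces the cascade.

\begin{lemma}
Let $D\subset\pi$ be a set of pairwise orthogonal free roots. Then $\Delta^+$ has a splitting $S\sqcup O\sqcup T$ such that $|T|=|D|$, $S\cap D=\emptyset$, the roots in $S\sqcup D$ are pairwise orthogonal, and
\[
w_0=\prod_{\gamma\in S\sqcup D}r_\gamma .
\]
\end{lemma}

\begin{proof}
We use induction on the rank, and may assume $\pi$ irreducible. If $\pi=D=\{\alpha\}$, take $T=\{\alpha\}$. Otherwise choose a dominant root $\gamma$ as follows.
\begin{enumerate}
\item[(a)] If $\pi$ has type $C_m$ with $m\ge2$, and its first simple root $\alpha=e_1-e_2$ lies in $D$, take $\gamma=e_1+e_2$. Then $\pi_\gamma$ omits only the neighbour of $\alpha$, and has type $C_1\times C_{m-2}$.
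\item[(b)] In all other cases take the highest root.
\end{enumerate}
In both cases $D$ lies in $\pi_\gamma$ and consists of free roots of $\pi_\gamma$. This follows from Lemma \ref{free}(1) in type $C$, and from Lemma \ref{free}(2) otherwise.

Since $\gamma$ is dominant, $\Delta^+=R_0\sqcup R_1\sqcup R_2$, where $R_d$ consists of the positive roots taking the value $d$ on $\gamma^\vee$. Here $R_0$ is the set of positive roots of $\pi_\gamma$, and $\beta\mapsto\gamma-\beta=-r_\gamma\beta$ permutes $R_1$. The set $R_2$ is $\{\gamma,\gamma\pm\alpha\}$ in case (a) and $\{\gamma\}$ in case (b).

Let $R_0=S_0\sqcup O_0\sqcup T_0$ be the splitting given by induction for $(\pi_\gamma,D)$. In case (a), $\{\alpha\}$ is a component of $\pi_\gamma$, so $\alpha+\beta$ is never a root for $\beta\in R_0$. Thus $\alpha\notin O_0$, and since $\alpha\in D$ we get $\alpha\in T_0$. Put $S=S_0\cup\{\gamma\}$ and
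\[
\begin{array}{lll}
\text{(a)}&O=O_0\cup R_1\cup\{\alpha,\gamma-\alpha\},\quad&T=(T_0\setminus\{\alpha\})\cup\{\gamma+\alpha\};\\[2pt]
\text{(b)}&O=O_0\cup R_1,&T=T_0.
\end{array}
\]
Two positive roots with sum in $S_0$ both lie in $R_0$, and in case (a) neither is $\alpha$. Two positive roots with sum $\gamma$ both lie in $R_1$, apart from the pair $\{\alpha,\gamma-\alpha\}$ in case (a). This gives (i) and (ii). The orthogonality is clear, and the formula for $w_0$ follows from \eqref{longest}.
\end{proof}

\subsection{Markings}\label{marking}
We return to the graph of \ref{graph}. A \emph{marking} is a choice of one free loop in each chain. Let $D$ be the set of vertices of the marked $j$-loops and $D'$ that of the marked $i$-loops, so that $|D|+|D'|=p$. Call the marking \emph{orthogonal} if each of $D$ and $D'$ consists of pairwise orthogonal roots.

\begin{proposition}
If an orthogonal marking exists, then $\p$ has an adapted pair.
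\end{proposition}

We construct two splittings and verify the hypotheses of Lemma \ref{regular}.

\subsubsection{The sets $S$ and $T$}
Apply Lemma \ref{drop} to $(\pi,D)$ and to $(\pi',D')$, obtaining
\[
\Delta^+=S_1\sqcup O_1\sqcup T_1,\qquad \Delta^+_{\pi'}=S_2\sqcup O_2\sqcup T_2 .
\]
For $\Delta^-_{\pi'}$ take the negative of the second splitting, so $S^-=-S_2$ and $|T^-|=|D'|$.

Choose one vertex in each cycle, and let $Z$ be the set of these $q$ vertices. Note that $Z\cap jZ=\emptyset$. Put
\[
w=\prod_{z\in Z}r_z\quad\text{(in any order)},\qquad S^+=wS_1 .
\]
A root in $S_1$ is fixed by $-w_0$, so its support is $j$-stable and contains a simple root outside $Z$. The coefficient of that simple root is unchanged by $w$. Hence $S^+\subset\Delta^+$.

Apply $w$ to the pairs making up $O_1$, and let $O^+$ be the union of those which remain in $\Delta^+$. Let $T^+=\Delta^+\setminus(S^+\cup O^+)$. This defines a splitting of $\Delta^+$. Only $q$ positive roots are made negative by $w$, so at most $q$ pairs are lost, and $|T^+|\le|D|+2q$. By \eqref{count} and \ref{criterion}(a),
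\[
|T|\le p+2q=\ind\p .
\]

The number of $j$-edges is $\dim\ker(w_0+1)=|S_1|+|D|$. Likewise the number of $i$-edges is $|S_2|+|D'|+1$, counting the loop at $\alpha_s$. There are $n+p$ edges in all, so $|S|=n-1=\dim\h'$.

\subsubsection{The restriction of $S$ to $\h'$ is a basis}
It remains to show that an element $H\in\h'$ annihilated by $S$ is zero. Write
\[
H=\sum_{\alpha\in\pi}u_\alpha\alpha^\vee,\qquad w^{-1}H=\sum_{\alpha\in\pi}v_\alpha\alpha^\vee .
\]
Then $u_{\alpha_s}=0$, and $u_\alpha=v_\alpha$ for $\alpha\notin Z$. Since $S_2$ annihilates $H$, the product formula of Lemma \ref{drop} shows that $(1-w_0')H$ is a combination of the coroots of $D'$. Similarly $(1-w_0)w^{-1}H$ is a combination of the coroots of $D$. So every edge other than a marked loop imposes a relation:
\[
u_\alpha+u_{i\alpha}=0\quad(\alpha\notin D'),\qquad v_\alpha+v_{j\alpha}=0\quad(\alpha\notin D).
\]

On a chain we have $u=v$. The unmarked loop forces $u$ to vanish at one end, and hence along the whole chain. Thus $H$ is a combination of the coroots of $J$, the set of vertices lying on cycles.

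On the cycle through $z\in Z$, the function $u$ changes sign across every edge, except possibly the $j$-edge at $z$. The cycle has even length, so $u$ changes sign across that edge too. Consequently
\[
w_0H=w_0'H=H,\qquad\text{and}\qquad v_z=-v_{jz}=-u_{jz}=u_z\quad(z\in Z).
\]
The last equalities say that $w^{-1}H=H$. Each $r_z$ occurs once in $w$ and alters only the coefficient of $z^\vee$, so each $r_z$ fixes $H$. That is, $z(H)=0$ for all $z\in Z$.

Since $w_0$ and $w_0'$ fix $H$, the set of roots in $J$ vanishing on $H$ is stable under $i$ and $j$. It meets every cycle, so it is all of $J$. The Cartan matrix of $J$ is invertible, and therefore $H=0$. \qed

\subsection{}
In view of Theorem \ref{slice} and \ref{criterion}(a), (b), part (1) of Theorem \ref{main} now reduces to finding an orthogonal marking. We assume from here on that all $\varepsilon_\Gamma$ equal $1$, so that markings exist by Lemma \ref{loops}.

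\section{Types $A$, $D$, $E$ and $G_2$}

Here no subdiagram has type $C_m$ with $m\ge2$. By repeated use of Lemma \ref{free}(2), a free root of $\pi$ eventually becomes a component of rank one in the construction of the cascade, and so belongs to $\beta_\pi$. The same holds for $\pi'$. Hence every marking is orthogonal.

\begin{example}
For $E_6$ and $s=4$, the chains are $\{\alpha_2\}$ and $\{\alpha_4\}$, and the other vertices form a cycle. Taking $D=\{\alpha_4\}$, $D'=\{\alpha_2\}$ and $Z=\{\alpha_1\}$ gives
\[
S=\{\theta,\ \alpha_3+\alpha_4+\alpha_5+\alpha_6,\ \alpha_1+\alpha_3+\alpha_4+\alpha_5,\ -\alpha_1-\alpha_3,\ -\alpha_5-\alpha_6\},
\]
which is the set used in \cite{FL1}.
\end{example}

\section{Types $B$ and $C$}

Here $j=\id$, and $\pi'$ has type $A_{s-1}\times B_{n-s}$ or $A_{s-1}\times C_{n-s}$. The chains are $\{\alpha_t,\alpha_{s-t}\}$ for $1\le t\le s/2$ and $\{\alpha_t\}$ for $t\ge s$. Put
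\begin{align*}
D&=\{\alpha_t\mid t<s/2,\ t\text{ odd}\}\cup\{\alpha_t\mid t>s/2,\ t-s\text{ even}\},\\
D'&=\{\alpha_t\mid t=s/2\}\cup\{\alpha_t\mid t>s,\ t-s\text{ odd}\}.
\end{align*}
Then $D\sqcup D'$ meets each chain once, and neither $D$ nor $D'$ contains two adjacent roots. In type $C$ these roots are free in $\pi$ and $\pi'$ respectively, by Lemma \ref{free}(1).

The cascade of $B_m$ consists of the roots $e_{2t-1}\pm e_{2t}$, together with $e_m$ if $m$ is odd. So the $t$-th simple root of $B_m$ is free exactly when $t$ is odd or $t=m$. With Lemma \ref{free}(1), this shows that the roots of $D'$ are free in $\pi'$.

If $s$ is odd, the roots of $D$ have odd index and are free. If $s$ is even, Lemma \ref{loops} applied to the chain $\{\alpha_s\}$ gives $s=n$. Then $n\le4$, since otherwise the chain $\{\alpha_2,\alpha_{n-2}\}$ has no free loop. So $D=\{\alpha_2\}$ in $B_2$ or $D=\{\alpha_1,\alpha_4\}$ in $B_4$, and these roots are free.

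\section{Type $F_4$}

\subsection{}
The cascade is $\{e_1\pm e_2,\,e_3\pm e_4\}$, and the free roots are $\alpha_2,\alpha_3,\alpha_4$. Lemma \ref{loops} excludes $s=1$. For $s=2$ the chains are $\{\alpha_1\}$, $\{\alpha_2\}$, $\{\alpha_3,\alpha_4\}$, and for $s=4$ they are the four singletons. In both cases take $D=\{\alpha_2,\alpha_4\}$. Take $D'=\{\alpha_1\}$ for $s=2$, where $\pi'$ has type $A_1\times A_2$, and $D'=\{\alpha_1,\alpha_3\}$ for $s=4$, where $\pi'$ has type $B_3$. These markings are orthogonal, and Theorem \ref{main}(1) is proved.

\subsection{}\label{none}
Let $s=3$. The chains are $\{\alpha_1,\alpha_2\}$, $\{\alpha_3\}$, $\{\alpha_4\}$. Each has $\varepsilon_\Gamma=1$, since it contains exactly one free root of $\pi$. The coroots of the two cascades add up to
\[
(2\alpha_1^\vee+6\alpha_2^\vee+4\alpha_3^\vee+2\alpha_4^\vee)+(\alpha_1^\vee+\alpha_2^\vee+\alpha_4^\vee).
\]
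By \ref{criterion}(c) the generators of $Y(\p)$ have degrees $10$, $4$ and $3$, as recorded in \cite{FL1}.

Suppose that $(h,y)$ is an adapted pair. After replacing $h$ by its semisimple part and conjugating, we may assume that $h\in\h'$. The relation $(\ad h)\,y=-y$ then says that $y$ vanishes on $\h'$ and that $\beta(h)=1$ whenever $y(x_\beta)\ne0$. These are linear equations for $h$ with rational coefficients, so we may also assume that all roots take rational values on $h$.

The stabilizer $\p^y$ is dual to $\p^*/(\ad\p)\,y$. By Theorem \ref{slice}, the eigenvalues of $\ad h$ on $\p^y$ are therefore $-9$, $-3$ and $-2$.

\subsubsection{}
Put $b=e_1(h)$ and $a_t=(e_1+e_t)(h)$ for $t=2,3,4$. Since $2\varpi_{\alpha_3}=3e_1+e_2+e_3+e_4$ vanishes on $\h'$, we have $a_2+a_3+a_4=0$. Write $A=\sum a_t^2$ and $C=\sum a_t^3$. Grading $\p$ by the coefficient of $\alpha_3$, the $31$ eigenvalues of $\ad h$ are as follows; in each row they add up to zero.
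\[
\begin{array}{c|l|c|c}
\text{degree}&\text{eigenvalues}&\text{sum of squares}&\text{sum of cubes}\\ \hline
0&0,\,0,\,0,\ \ a_t-a_{t'}\ (t\ne t'),\ \ \pm2b&6A+8b^2&0\\
1&a_t\pm b&2A+6b^2&2C\\
2&-a_t,\ \ -a_t\pm2b&3A+24b^2&-3C\\
3&\pm b&2b^2&0\\
4&a_t&A&C\\ \hline
\text{total}&&12A+40b^2&0
\end{array}
\]

By the Jacobi identity, $\Phi_y([h,x],x')+\Phi_y(x,[h,x'])=\Phi_y(x,x')$. So $2\ad h-1$ acts on $\p/\p^y$ as an element of the symplectic Lie algebra, and its cube has trace zero there. The traces of $(2\ad h-1)^3$ on $\p$ and on $\p^y$ are thus equal:
\[
-12\,(12A+40b^2)-31=-(19^3+7^3+5^3)=-7327 .
\]
This simplifies to
\begin{equation}\label{trace}
3A+10b^2=152 .
\end{equation}

\subsubsection{}
The part of degree $4$ is a three-dimensional ideal of $\p$. If $y$ vanished on it, it would lie in $\p^y$ and hence equal $\p^y$. This is impossible, as $\ad h$ has trace $0$ on the ideal and $-14$ on $\p^y$. So one of the $a_t$ equals $1$.

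Let $d$ be the difference of the other two. Then $2A=3+d^2$, and \eqref{trace} becomes $3d^2+20b^2=295$. Clearing denominators gives
\[
3m_1^2+20m_2^2=295m_3^2
\]
for integers $m_1,m_2,m_3$ without a common factor. Modulo $3$ this reads $m_2^2+m_3^2\equiv0$, so $3$ divides $m_2$ and $m_3$. Then $9$ divides $3m_1^2$, so $3$ divides $m_1$ as well. This contradiction proves Theorem \ref{main}(2). \qed

\end{document}
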